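# A short proof of the persistence bounds for fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aurzada proved that fractional Brownian motion with Hurst index $H$ stays below $1$ on $[0,T]$ with probability $T^{H-1}$, up to powers of $\log T$. We prove this in about a page, with better powers and by one argument for all $H\in(0,1)$. Both bounds come from one identity for the expected maximum. The only other inputs are Fernique's theorem and the shift of a single Gaussian variable. One further lemma removes the logarithms for every $H$, also for moving boundaries.

## 1. Results and previous work

Let $X$ be fractional Brownian motion (FBM) with index $H\in(0,1)$, that is, the continuous centred Gaussian process with
$$\mathbb E X(s)X(t)=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big),\qquad s,t\ge0 .$$
It is $H$-self-similar and has stationary increments. Put
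$$M[s,t]=\max_{s\le u\le t}X(u),\qquad F(T)=\mathbb P\big(M[0,T]\le1\big).$$
The letters $c,C$ denote positive finite constants that do not depend on $T$.

**Theorem 1.** For every $H\in(0,1)$ and all large $T$,
$$c\,T^{H-1}(\log T)^{-1/(2H)}\;\le\;F(T)\;\le\;C\,T^{H-1}(\log T)^{1/(2H)}.$$

This contains the main theorem of Aurzada [1]. There the loss in the lower bound is any power of $\log T$ greater than $1/(2H)$, and the loss in the upper bound is any power greater than $2/H-1$. Note that $1/(2H)<2/H-1$.

### Previous results

* Molchan [7] proved $F(T)=T^{H-1}e^{O(\sqrt{\log T})}$, using the asymptotics of $\mathbb E\big[(\int_0^Te^{X(t)}dt)^{-1}\big]$.
* Aurzada [1] starts from those asymptotics. His lower bound also needs a quantitative Kolmogorov continuity theorem and a Tauberian argument. His upper bound for $H<1/2$ needs a comparison with a time-changed FBM, which rests on a long analytic lemma.
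* Aurzada, Guillotin-Plantard and Pène [4, Theorem 12] found a simpler approach, which counts records in discrete time and then passes to continuous time. It gives the lower bound of Theorem 1, and $F(T)\le CT^{H-1}$ for $H\ge1/2$. For the upper bound when $H<1/2$ they refer to [1].
* For $H<1/2$, Peng and Rao [9] reduced the loss in the upper bound to $(\log T)^{1/H-1+o(1)}$, as quoted in [8].
* For $H<1/2$, Mönch [8] recently proved that $T^{1-H}F(T)$ has a positive finite limit. His proof constructs limit laws of FBM seen from its maximum and uses total positivity results from a companion paper.

### What is new

The main contribution is the proof of Theorem 1, which is **complete in Section 2**. It uses no earlier persistence result. It needs no exponential functional, discretisation, record counting, modulus of continuity, Tauberian theorem or Gaussian comparison inequality, and no case distinction in $H$.

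Several ideas are inherited. The exponent $H-1$ arises from differencing the expected maximum, which appears in smoothed form in [7] and in discrete form in [4]. Truncation at height $\sqrt{\log T}$ goes back to [7], and a logarithmic initial time window is used in [1]. Gaussian shifts are used in [7] and [3], at a cost of $e^{C\sqrt{\log T}}$.

The simplification is to difference the expected maximum directly in continuous time, over a window of adjustable length $s$. A short window gives the lower bound. A long window gives the upper bound, because shifting $X(s)$ then costs only a constant factor.

In Section 3 the same identity gives the exact order. For $f:[1,\infty)\to\mathbb R$ define
$$\|f\|=\sum_{j\ge0}2^{-jH}\sup_{I_j}|f|,\qquad I_j=[2^j,2^{j+1}).$$
This is finite if, for example, $|f(t)|\le Ct^\gamma$ for some $\gamma<H$.

**Theorem 2.** Let $H\in(0,1)$. Let $b:[0,\infty)\to\mathbb R$ be continuous, with $b>0$ on $[0,1]$ and $\|b\|<\infty$. Then
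$$c\,T^{H-1}\le\mathbb P\big(X\le b\text{ on }[0,T]\big)\le C\,T^{H-1}\qquad\text{for all }T\ge1 .$$
In particular, $c\,T^{H-1}\le F(T)\le C\,T^{H-1}$.

To my knowledge, the last lower bound is new for $H>1/2$, where the best bound recorded in [8] loses a factor $(\log T)^{1/(2H)}$. For $H<1/2$ and constant $b$, the result of [8] is stronger, since we do not prove that a limit exists.

The choice $b(t)=1-\kappa\log^+t$ confirms a statement proposed in a remark at the end of [1, Section 3]. Such boundaries were known to preserve the exponent [2]. The condition $\|b\|<\infty$ is an analogue of Uchiyama's integral test for Brownian motion [12].

## 2. Proof of Theorem 1

Write $M=M[0,1]\ge0$ and $m=\mathbb EM$. We use two textbook facts.

**(G1) Fernique's theorem** [5]. There is $\alpha>0$ with $\mathbb Ee^{\alpha M^2}<\infty$. In particular, $0<\mathbb EX(1)^+\le m<\infty$.

**(G2) Gaussian shift.** Let $\eta$ be a nonzero multiple of $X(s)$, where $s>0$. Put $v=\mathbb E\eta^2$ and $h(t)=\mathbb E[\eta X(t)]$. Then, for every measurable set $B$ of paths,
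$$\mathbb P(X+h\in B)=\mathbb E\big[e^{\eta-v/2};\,X\in B\big].$$
Indeed, $X-h\eta/v$ is independent of $\eta$, and $N(v,v)$ has density $e^{x-v/2}$ with respect to $N(0,v)$.

### The identity

Let $0<s\le T$. By self-similarity, $\mathbb EM[0,T]=mT^H$. By stationarity of increments and $\mathbb EX(s)=0$, also $\mathbb EM[s,T]=m(T-s)^H$. Since $(x-y)^+=\max(x,y)-y$,
$$D(s,T):=\mathbb E\big(M[0,s]-M[s,T]\big)^+=m\big(T^H-(T-s)^H\big).$$
As $Hx\le1-(1-x)^H\le x$ for $x\in[0,1]$, this gives
$$Hm\,s\,T^{H-1}\;\le\;D(s,T)\;\le\;m\,s\,T^{H-1}.\tag{1}$$

### Lower bound

Let $s=(\frac2\alpha\log T)^{-1/(2H)}$, with $T$ so large that $s\le1\le T$. Put
$$L=M[0,s]-X(s),\qquad R=M[s,s+T]-X(s).$$
The processes $X(s-\cdot)-X(s)$ and $X(s+\cdot)-X(s)$ have the covariance of FBM. So $L$ has the law of $s^HM$, and $R$ has the law of $M[0,T]$. Since $R\ge0$,
$$(L-R)^+\le\mathbf 1_{\{R\le1\}}+L\,\mathbf 1_{\{L>1\}}.\tag{2}$$
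By Cauchy–Schwarz, Markov's inequality and (G1),
$$\mathbb E[L;L>1]\le(\mathbb EM^2)^{1/2}\,\mathbb P(M>s^{-H})^{1/2}\le Ce^{-\alpha s^{-2H}/2}=C/T.$$
Take expectations in (2) and apply (1):
$$F(T)\ge D(s,s+T)-C/T\ge Hm\,s\,(2T)^{H-1}-C/T .$$
Since $1/T=o(sT^{H-1})$, this is the lower bound.

### Upper bound

Now let $s=(32\log T)^{1/(2H)}$, with $T\ge e$ so large that $s\le T$. Apply (G2) to $\eta=4s^{-2H}X(s)$. Its variance is $v=1/(2\log T)\le1$, so $\mathbb P(\eta<-1)\le e^{-1/(2v)}=1/T$. For $t\ge s$,
$$h(t)=2s^{-2H}\big(s^{2H}+t^{2H}-(t-s)^{2H}\big)\ge2 .$$
Using (1), then $M[0,s]\ge0$, then $h\ge2$ on $[s,T]$, we obtain
$$\begin{aligned}
m\,s\,T^{H-1}\ge D(s,T)&\ge\mathbb P\big(M[s,T]\le-1\big)\\
&\ge\mathbb P\big(X+h\le1\text{ on }[0,T]\big)\\
&=\mathbb E\big[e^{\eta-v/2};\,M[0,T]\le1\big]\\
&\ge e^{-2}\big(F(T)-1/T\big).
\end{aligned}$$
Thus $F(T)\le e^2m\,s\,T^{H-1}+1/T$, which is the upper bound. Theorem 1 is proved. $\square$

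## 3. Removing the logarithms: proof of Theorem 2

For $T\ge1$ and $f:[1,\infty)\to\mathbb R$, write
$$p(f)=\mathbb P\big(X\le f\text{ on }[1,T]\big).$$
We suppress the dependence on $T$ and identify numbers with constant functions. Two more classical facts are needed.

**(G3) Slepian's inequality** [11]. Since $\mathbb EX(s)X(t)\ge0$, for intervals $I,J\subset[0,\infty)$ and functions $f,g$ we have
$$\mathbb P(X\le f\text{ on }I,\ X\le g\text{ on }J)\ge\mathbb P(X\le f\text{ on }I)\,\mathbb P(X\le g\text{ on }J).$$

**(G4) Log-concavity of Gaussian distribution functions** [10]. For finitely many functions $f_i$ and weights $w_i\ge0$ with $\sum_i w_i=1$,
$$p\Big(\sum_iw_if_i\Big)\ge\prod_ip(f_i)^{w_i}.$$

Both follow from their finite-dimensional versions by monotone limits. Indeed, since $X$ is continuous, it suffices to test $X\le f$ on a countable dense subset of the graph of $f$.

For $t\ge1$ let
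$$\rho(t)=\mathbb EX(1)X(t)=\tfrac12\big(1+t^{2H}-(t-1)^{2H}\big).$$
Since $(1-1/t)^{2H}\ge(1-1/t)^2\ge1-2/t$, we have $\frac12\le\rho(t)\le\frac12+t^{2H-1}$. As $2H-1<H$, it follows that $\|\rho\|<\infty$.

We also note that
$$\mathbb P\big(M[1,T]\le x\big)>0\qquad\text{for all }T\ge1,\ x\in\mathbb R.\tag{3}$$
To see this, choose $\lambda>0$ with $p(x+\lambda/2)>0$. Then (G2) with $\eta=\lambda X(1)$ gives $p(x+\lambda/2-\lambda\rho)>0$, and this boundary is at most $x$.

The next lemma is the key step. By Slepian's inequality, lowering the boundary on one dyadic block costs only a constant factor. Log-concavity turns this into a bound on the gain from raising the boundary on all blocks at once.

**Lemma 3.** Let $\|g\|<\infty$ and $q=\mathbb P\big(M[1,2]\le-1-\|g\|\big)$, which is positive by (3). For every $f\ge0$ with $\|f\|<\infty$ and every $T\ge1$,
$$p(g+f)\le q^{-\|f\|}\,p(g).$$

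*Proof.* Let $e_j=2^{jH}\mathbf 1_{I_j}$. On $I_j$ we have $g-e_j\ge-2^{jH}(1+\|g\|)$. So (G3) and self-similarity give
$$p(g-e_j)\ge\mathbb P\big(X\le-2^{jH}(1+\|g\|)\text{ on }I_j\big)\,p(g)\ge q\,p(g).$$
Let $j$ range over the finitely many indices with $2^j\le T$. Put $a_j=2^{-jH}\sup_{I_j}f$ and $A=\sum_ja_j\le\|f\|$. On $[1,T]$ we have $f\le\sum_ja_je_j$, that is,
$$g\ge\frac{(g+f)+\sum_ja_j(g-e_j)}{1+A}.$$
Hence, by (G4),
$$p(g)^{1+A}\ge p(g+f)\prod_jp(g-e_j)^{a_j}\ge p(g+f)\,q^A\,p(g)^A .$$
Since $g$ is bounded on $[1,T]$, (3) gives $p(g)>0$. Divide by $q^Ap(g)^A$ and use $A\le\|f\|$. $\square$

*Proof of Theorem 2.* If $\|g_1\|$ and $\|g_2\|$ are finite, Lemma 3 gives
$$p(g_1)\le p\big(g_2+|g_1-g_2|\big)\le C\,p(g_2),\tag{4}$$
with $C$ independent of $T$.

*Upper bound.* By (4), $M\ge0$ and (1),
$$\mathbb P(X\le b\text{ on }[0,T])\le p(b)\le C\,p(-1)\le C\,D(1,T)\le Cm\,T^{H-1}.$$

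*Lower bound.* By (1), Fubini's theorem and (G3),
$$Hm\,T^{H-1}\le D(1,T)=\int_{\mathbb R}\mathbb P\big(M[1,T]\le a<M\big)\,da\le\int_{\mathbb R}p(a)\,\mathbb P(M>a)\,da .\tag{5}$$
On the event $\{M[1,T]\le a\}$ we have $X(1)\le a$. Apply (G2) with $\eta=-X(1)$, and then Lemma 3 with $g=0$ and $f=a^++\rho$:
$$p(a)\le\mathbb E\big[e^{a-X(1)};\,M[1,T]\le a\big]=e^{a+1/2}\,p(a+\rho)\le C\,e^{a+Ca^+}p(0).$$
Here $C$ depends on neither $a$ nor $T$. By (G1),
$$\int_{\mathbb R}e^{a+Ca^+}\,\mathbb P(M>a)\,da<\infty .$$
So (5) gives $p(0)\ge cT^{H-1}$, and then (4) gives $p(b)\ge cT^{H-1}$.

Finally, choose $0<\delta\le\min_{[0,1]}b$ so small that $\mathbb P(M\le\delta)=F(\delta^{-1/H})$ is positive by Theorem 1. By (G3),
$$\mathbb P(X\le b\text{ on }[0,T])\ge\mathbb P(M\le\delta)\,p(b)\ge c\,T^{H-1}.\qquad\square$$

Since $\mathbb P(M\le\varepsilon)=F(\varepsilon^{-1/H})$, we also obtain the exact order of the lower tail of the maximum.

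**Corollary 4.** For every $H\in(0,1)$ there are $c,C>0$ such that, for all $0<\varepsilon\le1$,
$$c\,\varepsilon^{(1-H)/H}\le\mathbb P\Big(\max_{0\le t\le1}X(t)\le\varepsilon\Big)\le C\,\varepsilon^{(1-H)/H}.$$

## References

1. F. Aurzada, On the one-sided exit problem for fractional Brownian motion, *Electron. Commun. Probab.* 16 (2011), 392–404.
2. F. Aurzada and C. Baumgarten, Persistence of fractional Brownian motion with moving boundaries and applications, *J. Phys. A* 46 (2013); arXiv:1301.0424.
3. F. Aurzada and S. Dereich, Universality of the asymptotics of the one-sided exit problem for integrated processes, *Ann. Inst. H. Poincaré Probab. Statist.* 49 (2013), 236–251.
4. F. Aurzada, N. Guillotin-Plantard and F. Pène, Persistence probabilities for stationary increment processes, *Stochastic Process. Appl.* 128 (2018), 1750–1771; arXiv:1606.00236.
5. X. Fernique, Intégrabilité des vecteurs gaussiens, *C. R. Acad. Sci. Paris Sér. A* 270 (1970), 1698–1699.
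6. M. Lifshits, *Lectures on Gaussian Processes*, Springer, 2012 (general background).
7. G. M. Molchan, Maximum of a fractional Brownian motion: probabilities of small values, *Comm. Math. Phys.* 205 (1999), 97–111.
8. C. Mönch, Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion, arXiv:2607.21374 (2026).
9. Q. Peng and N. Rao, Fractional Brownian motion: small increments and first exit time from one-sided barrier, *Chaos Solitons Fractals* 177 (2023).
10. A. Prékopa, Logarithmic concave measures with application to stochastic programming, *Acta Sci. Math. (Szeged)* 32 (1971), 301–316.
11. D. Slepian, The one-sided barrier problem for Gaussian noise, *Bell System Tech. J.* 41 (1962), 463–501.
12. K. Uchiyama, Brownian first exit from and sojourn over one sided moving boundary and application, *Z. Wahrsch. Verw. Gebiete* 54 (1980), 75–116.
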